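\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bD}{\mathbf D}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bW}{\mathbf W}
\newcommand{\bM}{\mathbf M}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bSi}{\boldsymbol\Sigma}
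\newcommand{\ep}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Optimal second-order regularity up to the boundary]
{Optimal second-order regularity up to the boundary for degenerate
parabolic systems depending on the symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for parabolic systems whose stress
$\bS(\bD\bu)$ is derived from a potential with $(p,\delta)$-structure, where
$p\ge2$ and $\delta\ge0$. The force is only square integrable and the domain is
of class $C^{1,1}$. We prove that $\bS(\bD\bu)\in L^2(I;W^{1,2}(\Omega))$ for
all such operators in two dimensions. In three dimensions we prove it under a
condition on the potential which, for the power law, means $2\le p\le8$. For all
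remaining operators in three dimensions we obtain
$\bS(\bD\bu)\in L^2(I;W^{1,3p/(2p-1)}(\Omega))$. The estimates do not depend on
$\delta$ and hold also for the steady problem. For $\delta>0$ the natural
regularity theorem of Berselli and R\r u\v zi\v cka is included.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the system
\begin{equation}\label{eq:par}
\begin{aligned}
\partial_t\bu-\diver\bS(\bD\bu)&=\bff&&\text{in }I\times\Omega,\\
\bu&=\mathbf 0&&\text{on }I\times\partial\Omega,\\
\bu(0)&=\bu_0&&\text{in }\Omega,
\end{aligned}
\end{equation}
where $I=(0,T)$, $\Omega\subset\R^d$ is a bounded domain, $d\in\{2,3\}$, and
$\bD\bu$ is the symmetric part of $\nabla\bu$. The operator $\bS$ is derived
from a potential and has $(p,\delta)$-structure (cf.~Definition~\ref{def:S}).
The model case is
\begin{equation}\label{eq:model}
\bS(\bD\bu)=(\delta+|\bD\bu|)^{p-2}\bD\bu,\qquad p\ge2,\quad\delta\ge0 .
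\end{equation}

Let $\bu_0\in W^{1,p}_0(\Omega)$ and $\bff\in L^2(I\times\Omega)$. For $d=3$,
$p>2$, $\delta>0$ and $\partial\Omega\in C^{2,1}$, Berselli and
R\r u\v zi\v cka \cite{BR22} proved the \emph{natural} regularity
\begin{equation}\label{eq:nat}
\int_I\int_\Omega(\delta+|\bD\bu|)^{p-2}|\nabla\bD\bu|^2\,dx\,dt\le C,
\end{equation}
with a bound that blows up as $\delta\to0$. They distinguish it from the
\emph{optimal} regularity
\begin{equation}\label{eq:opt}
\int_I\int_\Omega|\nabla\bS(\bD\bu)|^2\,dx\,dt\le C .
\end{equation}
The weight in front of $|\nabla\bD\bu|^2$ in \eqref{eq:opt} is the square of the
one in \eqref{eq:nat}. Hence \eqref{eq:opt} is the stronger property when $p>2$
and $\delta>0$.

Our aim is \eqref{eq:opt}, for the same data and uniformly in $\delta\ge0$.
Theorem~\ref{thm:main} gives the following results in $C^{1,1}$ domains.
\begin{itemize}
\item If $d=2$, then \eqref{eq:opt} holds for all $p\ge2$ and all potentials.
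\item If $d=3$, then \eqref{eq:opt} holds under condition \eqref{eq:H} on the
potential. This covers \eqref{eq:model} for $2\le p\le8$.
\item If $d=3$, then $\nabla\bS(\bD\bu)\in L^2(I;L^{3p/(2p-1)}(\Omega))$ for all
$p\ge2$ and all potentials. From \eqref{eq:nat} and Sobolev's embedding one gets
this only with the time exponent $p'$, and only for $\delta>0$.
\item If $\delta>0$, then \eqref{eq:nat} holds in all these cases.
\end{itemize}
We do not know whether \eqref{eq:opt} holds for $d=3$ and $p>8$. The number $8$
comes from an algebraic inequality, and we do not claim that it is sharp.

For operators depending on the full gradient, \eqref{eq:opt} and its steady
version are due to Cianchi and Maz'ya \cite{CM19,CM20}; see also \cite{BCDM}.
For the symmetric gradient, natural regularity up to the boundary goes back to
Seregin and Shilkin \cite{SS}, and was developed in \cite{BR20,BR22}. Behn and
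Diening \cite{BD} proved it for the steady problem with any $p>1$, $\delta\ge0$
and $\bff\in W^{1,p'}_0(\Omega)$ in $C^{2,1}$ domains. They listed
$\bS(\bD\bu)\in W^{1,2}(\Omega)$ as an unsolved problem. The \emph{interior}
version was then obtained for the power law by Behn, Cianchi, Diening and Peng
\cite{BCDP}, in a range of $p$ that depends on the dimension. They also showed
that it can fail for $p\le3/2$. Iandoli, Sciunzi, Spadaro and Vuono \cite{ISSV}
found a range for the interior estimate that is independent of the dimension. We
are not aware of an earlier estimate of this type up to the boundary for $p>2$.

\subsection{Sketch of the proof of the main result}
As in \cite{CM20}, we have $\partial_t\bu\in L^2(I\times\Omega)$, so it suffices
to prove a steady estimate that is linear in $\|\bff\|_2$. Write
$\bS(\bP)=a(|\bP|)\bP$ and $\bT=a(|\bD\bu|)^2\bD\bu$. In the interior, the null
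Lagrangian $\nabla\bT\cdot\nabla\bD\bu-\diver\bT\cdot\Delta\bu$ controls
$|\nabla\bS(\bD\bu)|^2$ up to $|\bff|^2$. On a flat boundary $\{x_d=0\}$,
however, it leaves the term
$\sum_{\alpha<d}\int T_{d\alpha}\,\partial_\alpha\partial_du_d$. This term has no
sign and is of the same order as the quantity to be estimated. It has no
counterpart for the full gradient. We get around it in two ways.

The first way uses only null Lagrangians that leave no term on a flat boundary.
We exhibit a combination of four of them that is point-wise coercive in three
dimensions as long as $0\le ta'(t)/a(t)\le6$.

The second way works for every $p$. The interior estimate reduces the problem to
bounding the oscillation of the stress on balls whose radius is comparable to
their distance from the boundary. At each boundary point and each scale we
compare $\bu$ with a solution of the homogeneous system. For that solution
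natural regularity holds uniformly in $\delta$ and improves by Gehring's lemma.
The improvement yields a small factor in thin boundary layers, and this allows us
to sum over all scales. Comparison with homogeneous solutions is a standard tool;
see \cite{DKS} for its use with symmetric gradients in the plane.

\medskip\noindent\textbf{Plan of the paper.}
Section~\ref{sec:op} collects the properties of the operators and proves the
point-wise inequalities. In Section~\ref{sec:reg} we state the main theorem,
derive uniform estimates for an approximate steady problem, and pass to the
limit.

\section{Nonlinear operators and point-wise inequalities}\label{sec:op}
\subsection{Notation}
The norms of $L^s(\Omega)$ and $W^{1,s}(\Omega)$ are $\|\cdot\|_s$ and
$\|\cdot\|_{1,s}$. We write $(g)_M=\fint_Mg$ and
$\av{g}{s,M}=(\fint_M|g|^s)^{1/s}$. Moreover,
$(\nabla\bu)_{ij}=\partial_ju_i$ and
$\bb\odot\bn=\frac12(\bb\otimes\bn+\bn\otimes\bb)$. Repeated Latin indices are
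summed from $1$ to $d$, and repeated Greek indices from $1$ to $d-1$. The
constants $c,C$, and those hidden in $\lesssim$ and $\sim$, depend only on
$\Omega$ and on the numbers $p,\gamma$ in the next definition.

\subsection{Operators with $(p,\delta)$-structure and their approximation}
\begin{definition}\label{def:S}
Let $p\ge2$ and $\delta\ge0$. An operator $\bS$ on symmetric matrices is derived
from a potential $U$ and has $(p,\delta)$-structure if
\[
\bS(\bP)=a(|\bP|)\bP,\qquad a(t)=U'(t)/t,
\]
where $U\in C^1([0,\infty))\cap C^2((0,\infty))$, $U(0)=U'(0)=0$, and for some
$\gamma\ge1$
\[
\gamma^{-1}(\delta+t)^{p-2}\le U''(t)\le\gamma(\delta+t)^{p-2}\qquad\forall\,t>0.
\]
\end{definition}
This is the class of operators of \cite{BR22}; see Section~2.3 there. Since
$a(t)\sim(\delta+t)^{p-2}$, there is $\Lambda=\Lambda(p,\gamma)\ge1$ such that
$a$ and its \emph{index} $\theta(t):=ta'(t)/a(t)$ satisfy
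\begin{equation}\label{eq:a}
\Lambda^{-1}\le1+\theta\le\Lambda,\qquad
\Lambda^{-1}a(s)\le a(t)\le\Lambda\,(t/s)^{p-2}a(s)\quad(0<s\le t).
\end{equation}
For the optimal result in three dimensions we will assume that
\begin{equation}\label{eq:H}
U'(t)\le t\,U''(t)\le7\,U'(t)\quad\forall\,t>0,
\qquad\text{that is,}\qquad0\le\theta\le6 .
\end{equation}
If $2\le p\le8$, this holds for $a(t)=(\delta+t)^{p-2}$,
$a(t)=(\delta^2+t^2)^{(p-2)/2}$ and $a(t)=\delta^{p-2}+t^{p-2}$.

As in \cite{BR22,BD}, we approximate $\bS$ by operators of linear growth. For
$k\in\mathbb N$ define the \emph{truncated coefficient}
\[
a_k(t):=a\big(\min\{\max\{t,1/k\},k\}\big).
\]
It is positive, Lipschitz, piecewise $C^1$, and constant near $0$ and near
$\infty$. It satisfies \eqref{eq:a} with the same $\Lambda$, and it inherits the
bounds $0\le\theta\le6$ if $a$ has them.

\emph{In the rest of this subsection, and in
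Sections~\ref{sec:app}--\ref{sec:unif}, $a$ stands for one of the $a_k$ and
$\bS$ for the corresponding operator. No constant will depend on $k$.}

For $\lambda\ge0$ and $m\in\{1,2\}$ put
\begin{gather*}
\bG_m(\bP):=a(|\bP|)^{m/2}\bP,\qquad\bF:=\bG_1,\qquad\bS=\bG_2,\\
\psi_\lambda(t):=a(\lambda+t)\,t,\qquad
\Phi_{m,\lambda}(t):=a(\lambda+t)^mt^2,\qquad
\varphi_\lambda:=\Phi_{1,\lambda}.
\end{gather*}
These are versions of the shifted N-functions of \cite{DE}. We have
$\Lambda^{-1}\le t\psi_\lambda'/\psi_\lambda\le\Lambda$. Thus $\psi_\lambda$ is
increasing, and both $\psi_\lambda$ and its inverse are doubling, uniformly in
$\lambda$. Integration of the derivative of $\bG_m$ along a segment gives the
well-known equivalences (cf.~\cite{DE,BR22})
\begin{equation}\label{eq:equiv}
\begin{aligned}
(\bS(\bP)-\bS(\bQ))\cdot(\bP-\bQ)&\sim\varphi_{|\bQ|}(|\bP-\bQ|),\\
|\bG_m(\bP)-\bG_m(\bQ)|^2&\sim\Phi_{m,|\bQ|}(|\bP-\bQ|).
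\end{aligned}
\end{equation}
For $t\ge0$ and $e>0$ we also have
\begin{gather}
t^2\lesssim e^2+\frac{\varphi_\lambda(t)}{a(\lambda+e)},\qquad
\varphi_\lambda(t)\lesssim\varphi_\lambda(e)
 +\frac{\psi_\lambda(t)^2}{a(\lambda+e)},\label{eq:split}\\
a(t)\lesssim a(e)\Big(1+\frac{\varphi_0(t)}{\varphi_0(e)}\Big)^{1-2/p}.
\label{eq:aF}
\end{gather}
These follow from \eqref{eq:a} by distinguishing $t\le e$ and $t>e$. For
\eqref{eq:aF} with $t>e$, use $(a(t)/a(e))^{2/p}\lesssim(t^2/e^2)^{1-2/p}$.

We will also need the function $\hat a(t):=\max_{s\le t}a(s)$. It is Lipschitz
and $\hat a\sim a$. Where $a$ and $\hat a$ are differentiable, either
$\hat a>a$ and $\hat a'=0$, or $\hat a=a$ and $\hat a'=a'\ge0$. Therefore the
index $\kappa$ of the product $a\hat a$ satisfies, at almost every $t$,
\begin{equation}\label{eq:kappa}
\kappa=\theta\qquad\text{or}\qquad\kappa=2\theta\ge0 .
\end{equation}

\begin{lemma}[Korn inequality]\label{lem:korn}
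Let $\Phi=\Phi_{m,\lambda}$, let $B$ be a ball and let $\bw\in W^{1,2}(B)$. There
is a constant skew-symmetric matrix $\bW$ such that
\[
\int_B\Phi(|\nabla\bw-\bW|)\,dx\lesssim\int_B\Phi(|\bD\bw|)\,dx .
\]
If $\bw$ vanishes on a set of measure at least $|B|/4$, one can take
$\bW=\mathbf0$.
\end{lemma}
\begin{proof}
The function $\Phi$ is equivalent to the N-function
$\Psi(t)=\int_0^t\hat a(\lambda+s)^ms\,ds$, and
$4\Psi(t)\le\Psi(2t)\le C\Psi(t)$. So $\Psi$ and its conjugate satisfy the
$\Delta_2$-condition with uniform constants. For such functions
\cite[Theorem~6.13]{DRS} states that
\[
\int_B\Psi(|\nabla\bw-(\nabla\bw)_B|)\,dx
\le C\int_B\Psi(|\bD\bw-(\bD\bw)_B|)\,dx .
\]
Let $\bW$ be the skew-symmetric part of $(\nabla\bw)_B$ and use Jensen's
inequality. In the second case we have in addition, as in \cite{BD},
$|B|\Phi(|\bW|)\le4\int_B\Phi(|\nabla\bw-\bW|)\,dx$.
\end{proof}

\subsection{Point-wise inequalities}
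This subsection is purely algebraic. Let $u_{i,jk}=u_{i,kj}$ be real numbers, and
put $\ep_{ij,k}:=\frac12(u_{i,jk}+u_{j,ik})$ and $H:=(\ep_{ij,k})$. Then
\begin{equation}\label{eq:alg}
u_{i,jk}=\ep_{ij,k}+\ep_{ik,j}-\ep_{jk,i}.
\end{equation}
For a symmetric matrix $E$ with $|E|=1$ and for $\kappa\in\R$ set
\[
g_k:=E_{ij}\ep_{ij,k},\qquad H^\kappa_{ij,k}:=\ep_{ij,k}+\kappa E_{ij}g_k,
\qquad(\diver H^\kappa)_i:=H^\kappa_{ij,j}.
\]
For $X=(X_{ij,k})$, symmetric in $i,j$, we introduce the bilinear forms
\begin{align*}
\cN_0(X,H)&:=X_{ij,k}\,u_{i,kj}-X_{ij,j}\,u_{i,kk},\\
\cN_1(X,H)&:=X_{ij,\alpha}\,u_{i,\alpha j}-X_{ij,j}\,u_{i,\alpha\alpha},\\
\cN_2(X,H)&:=X_{\alpha\beta,d}\,u_{\alpha,d\beta}
            -X_{\alpha\beta,\beta}\,u_{\alpha,dd},\\
\cN_3(X,H)&:=X_{d\alpha,d}\,u_{\beta,\beta\alpha}
            -X_{d\alpha,\alpha}\,u_{\beta,\beta d},\\
\cN_4(X,H)&:=X_{d\alpha,\alpha}\,\ep_{d\beta,\beta}
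            -X_{d\alpha,\beta}\,\ep_{d\beta,\alpha}.
\end{align*}
The index $d$ is never summed. Splitting the sums over $i$ and $j$, one checks
that
\begin{equation}\label{eq:N2}
\cN_2(X,H)=X_{ij,d}\,\ep_{ij,d}-X_{ij,j}\,u_{i,dd}
-X_{d\alpha,d}\,\ep_{dd,\alpha}+X_{d\alpha,\alpha}\,\ep_{dd,d}.
\end{equation}
Part (i) of the next proposition is of the kind used for the interior estimates
in \cite{BCDP}. Part (ii) is an algebraic form of the argument of
\cite{SS,BR20}. Part (iii) is the new inequality.

\begin{proposition}\label{prop:point}
Let $\Lambda^{-1}\le1+\theta\le\Lambda$. The inequality
\begin{equation}\label{eq:point}
c\,|H|^2\le\cN(H^\kappa,H)+C\,|\diver H^\theta|^2
\end{equation}
holds, with $c,C>0$ depending only on $\Lambda$, in each of the following cases:
\begin{itemize}
\item[(i)] $\cN=\cN_0$, and $\kappa$ satisfies \eqref{eq:kappa};
\item[(ii)] $\cN=\cN_1+\mu\,\cN_2$ with a suitable $\mu=\mu(\Lambda)>0$, and
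$\kappa=\theta$;
\item[(iii)] $\cN=\cN_1+\frac35\cN_2+\frac14\cN_3+\frac35\cN_4$, $d=3$,
$0\le\theta\le6$, and $\kappa=2\theta$.
\end{itemize}
\end{proposition}
\begin{proof}
The admissible $(\theta,\kappa,E,H)$ with $|H|=1$ form a compact set. It is
therefore enough to show that $\cN(H^\kappa,H)>0$ whenever $H\ne0$ and
$\diver H^\theta=0$. Assume this, and put $h:=\theta g$ and $w:=Eh$. Then
\begin{equation}\label{eq:w}
\ep_{ij,j}=-w_i,\qquad H^{2\theta}_{ij,j}=w_i .
\end{equation}
Let $H'$ and $H_d$ collect the entries $\ep_{ij,k}$ with $k<d$ and $k=d$,
respectively. Let $g'$ and $h'$ consist of the first $d-1$ components of $g$ and
$h$. Note that $|g'|\le|H'|$ and $|g_d|\le|H_d|$.

(i) We have $\cN_0(H^\theta,H)=|H|^2+\theta|g|^2\ge\Lambda^{-1}|H|^2$. Next,
$u_{i,kk}=-2w_i-\ep_{kk,i}$ by \eqref{eq:alg}. So for $\theta\ge0$
\[
\cN_0(H^{2\theta},H)=|H|^2+2\theta|g|^2+2|w|^2+w_i\ep_{kk,i}
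\ge\big(1-\tfrac d8\big)|H|^2 .
\]

(ii) In the same way $\cN_1(H^\theta,H)\ge\Lambda^{-1}|H'|^2$. By \eqref{eq:N2},
$\cN_2(H^\theta,H)\ge\Lambda^{-1}|H_d|^2-C|H'||H_d|$. It remains to choose $\mu$
small.

(iii) The forms are invariant under rotations about the third axis. Thus we may
assume $E_{23}=0$. With $y:=E_{13}$ we then have
\[
H^{2\theta}_{31,k}=\ep_{13,k}+2yh_k,\qquad H^{2\theta}_{32,k}=\ep_{23,k}.
\]
Using \eqref{eq:alg}, \eqref{eq:N2} and \eqref{eq:w}, we sort the $18$
independent entries of $H$ into four groups and obtain
\begin{equation}\label{eq:blocks}
\cN(H^{2\theta},H)=2\theta\big(|g'|^2+\tfrac35g_3^2\big)+Q_1+Q_2+Q_3+Q_4 .
\end{equation}
We now write down each $Q_j$ and estimate it from below.

\emph{The terms $Q_1$ and $Q_2$.} Put $t:=yh_3$ and
\[
(A,B,Z,R,P):=(\ep_{11,1},\ep_{22,1},\ep_{33,1},\ep_{12,2},\ep_{13,3}),
\]
so that $A+R+P=-w_1$. Then
\begin{align*}
Q_1&=A^2+B^2+Z^2+2R^2-w_1(A+2R-B)\\
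&\quad+\tfrac35\big[2P^2-w_1(2P-Z)-(P+2t)Z\big]+\tfrac14(P+2t)(A+B)\\
&=2w_1^2+\tfrac45w_1P+\tfrac65P^2+(A+\ell)^2+2R^2+(B+\ell)^2-2\ell^2\\
&\quad+Z^2+\tfrac35(w_1-P-2t)Z,
\end{align*}
where $\ell:=\frac12(w_1+\frac14P+\frac12t)$. We use
$(A+\ell)^2+2R^2\ge\frac23(A+R+\ell)^2$ and minimize in $B$ and $Z$. This gives
\begin{align*}
Q_1\ge{}&2w_1^2+\tfrac45w_1P+\tfrac65P^2
+\tfrac16\big(w_1+\tfrac74P-\tfrac12t\big)^2\\
&-\tfrac12\big(w_1+\tfrac14P+\tfrac12t\big)^2-\tfrac9{100}(w_1-P-2t)^2 .
\end{align*}
After expansion, $1200\,(Q_1-w_1^2+\frac35t^2)$ is bounded from below by the
quadratic form in $(w_1,P,t)$ with matrix
\[
\begin{pmatrix}692&788&-184\\788&1907&-466\\-184&-466&188\end{pmatrix}.
\]
Its leading principal minors are $692$, $698\,700$ and $51\,652\,800$, so it is
positive definite. The term $Q_2$ is obtained from $Q_1$ by exchanging the
indices $1$ and $2$ and putting $t=0$. Hence
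\begin{equation}\label{eq:Q12}
Q_1\ge w_1^2-\tfrac35y^2h_3^2,\qquad Q_2\ge0 .
\end{equation}

\emph{The term $Q_3$.} Now put $s:=yh_1$,
\[
(A,B,Z,P_1,P_2):=(\ep_{11,3},\ep_{22,3},\ep_{33,3},\ep_{13,1},\ep_{23,2}),
\]
$P:=P_1+P_2$ and $R:=P_1-P_2$, so that $Z=-w_3-P$. Then
\begin{align*}
Q_3&=2P_1^2+2P_2^2-w_3(2P-A-B)
+\tfrac35\big[A^2+B^2+Z^2-w_3Z+(P+2s)Z\big]\\
&\quad-\tfrac14(P+2s)(A+B)+\tfrac65(P_1+s)P_2\\
&=\tfrac65(w_3+P)(w_3-s)-2w_3P+\tfrac{13}{10}P^2+\tfrac35sP
+\big[\tfrac7{10}R^2-\tfrac35sR\big]\\
&\quad+\big[\tfrac35(A^2+B^2)+(w_3-\tfrac14P-\tfrac12s)(A+B)\big].
\end{align*}
The last two brackets are at least $-\frac2{15}s^2$ and
$-\frac56(w_3-\frac14P-\frac12s)^2$, respectively. Thus
$480\,(Q_3+\frac23s^2)$ is bounded from below by the quadratic form in
$(w_3,P,s)$ with matrix
\[
\begin{pmatrix}176&-92&-88\\-92&599&-194\\-88&-194&156\end{pmatrix}.
\]
Its leading principal minors are $176$, $96\,960$ and $721\,920$. Hence
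\begin{equation}\label{eq:Q3}
Q_3\ge-\tfrac23y^2h_1^2 .
\end{equation}

\emph{The term $Q_4$.} The remaining three entries contribute
\begin{equation}\label{eq:Q4}
\begin{aligned}
Q_4&=2\ep_{13,2}^2+2\ep_{23,1}^2+\tfrac65\ep_{12,3}^2
-\tfrac65(\ep_{13,2}+yh_2)\,\ep_{23,1}\\
&\ge\tfrac45\big(\ep_{13,2}^2+\ep_{23,1}^2+\ep_{12,3}^2\big)-\tfrac35y^2h_2^2
\ge-\tfrac23y^2h_2^2 .
\end{aligned}
\end{equation}

\emph{Conclusion.} Since both matrices are positive definite, equality in one of
the bounds \eqref{eq:Q12}--\eqref{eq:Q4} forces all entries of the corresponding
group to vanish. As $H\ne0$, at least one bound is strict.

Let $\xi^2:=E_{11}^2+E_{12}^2$, so that $2y^2+\xi^2\le1$. From $0\le\theta\le6$
we get $2\theta\ge\theta^2/3$, and therefore
\[
2\theta\big(|g'|^2+\tfrac35g_3^2\big)\ge\tfrac13|h'|^2+\tfrac15h_3^2
\ge\tfrac23y^2|h'|^2+\tfrac13\xi^2|h'|^2+\tfrac25y^2h_3^2 .
\]
Inserting all this into \eqref{eq:blocks}, we find
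\[
\cN(H^{2\theta},H)>w_1^2+\tfrac13\xi^2|h'|^2-\tfrac15y^2h_3^2 .
\]
Finally, $yh_3=w_1-E_{11}h_1-E_{12}h_2$, so the Cauchy--Schwarz inequality gives
$y^2h_3^2\le4(w_1^2+\frac13\xi^2|h'|^2)$. The right-hand side above is thus
non-negative.
\end{proof}

\section{On the existence and regularity of solutions}\label{sec:reg}
\begin{definition}
A weak solution of \eqref{eq:par} is a function
$\bu\in L^p(I;W^{1,p}_0(\Omega))\cap C(\overline I;L^2(\Omega))$ with
$\partial_t\bu\in L^{p'}(I;W^{-1,p'}(\Omega))$ and $\bu(0)=\bu_0$ that satisfies
the system in the sense of distributions.
\end{definition}
We write $J(\bw):=\int_\Omega U(|\bD\bw|)\,dx$ and
$\bF(\bP)=a(|\bP|)^{1/2}\bP$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with $C^{1,1}$
boundary. Let $\bS$ be as in Definition~\ref{def:S}, with $p\in[2,\infty)$ and
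$\delta\in[0,\infty)$. Set
\[
q:=\begin{cases}
2&\text{if $d=2$, or if $d=3$ and \eqref{eq:H} holds},\\
\frac{3p}{2p-1}&\text{otherwise}.
\end{cases}
\]
Then for all $\bu_0\in W^{1,p}_0(\Omega)$ and $\bff\in L^2(I\times\Omega)$,
problem \eqref{eq:par} has a unique weak solution, and
\begin{equation}\label{eq:main}
\sup_{t\in\overline I}J(\bu(t))
+\int_I\|\partial_t\bu\|_2^2+\|\bS(\bD\bu)\|_{1,q}^2\,dt
\le C\Big(J(\bu_0)+\int_I\|\bff\|_2^2\,dt\Big).
\end{equation}
If $\delta>0$, then $\delta^{p-2}\int_I\|\bF(\bD\bu)\|_{1,2}^2\,dt$ obeys the
same bound. The constant $C$ depends only on $p$, $\gamma$ and $\Omega$.
\end{theorem}

\begin{remark}
(i) For $q=2$ the reverse of \eqref{eq:main} follows at once from the system.
The two sides are then equivalent, so the assumptions on the data are also
necessary.

(ii) The map $\bF$ differs from $\bP\mapsto(\delta+|\bP|)^{(p-2)/2}\bP$ by a
bi-Lipschitz transformation (cf.~\eqref{eq:equiv}). Hence the assertion for
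$\delta>0$ is \eqref{eq:nat}, and the main theorem of \cite{BR22} is contained
in Theorem~\ref{thm:main}. For $\delta=0$ one cannot expect natural regularity
without differentiability of $\bff$; see \cite{BS}.
\end{remark}

\subsection{The approximate problem}\label{sec:app}
Until the end of Section~\ref{sec:unif} the coefficient $a$ is truncated. Then
$\bS$ is Lipschitz and strongly monotone. So for $\bff\in L^2(\Omega)$ the
problem
\begin{equation}\label{eq:st}
-\diver\bS(\bD\bu)=\bff\quad\text{in }\Omega,\qquad
\bu=\mathbf0\quad\text{on }\partial\Omega
\end{equation}
has a unique solution $\bu\in W^{1,2}_0(\Omega)$. By a \emph{local solution} in
a ball $B$ we mean a function $\bu\in W^{1,2}(\Omega\cap B)$ that solves the
system in $\Omega\cap B$ and vanishes on $\partial\Omega\cap B$.

\begin{lemma}\label{lem:app}
A local solution in $B$ belongs to $W^{2,2}(\Omega\cap B')$ for every ball
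$B'\Subset B$. The solution of \eqref{eq:st} belongs to $W^{2,2}(\Omega)$ and
satisfies
\[
\|\bS(\bD\bu)\|_1\lesssim\|\bff\|_2,\qquad
(\inf a)\,\|\bF(\bD\bu)\|_2^2\lesssim\|\bff\|_2^2 .
\]
\end{lemma}
\begin{proof}
Let $\nu>0$ be the monotonicity constant of $\bS$. The map
\[
\widetilde\bS(\bP):=\bS(\bP^{\rm sym})
+\tfrac\nu2\big((\tr\bP)\,\mathbf{Id}-\bP^\top\big)
\]
is Lipschitz and strongly monotone on all of $\R^{d\times d}$, and
$\diver\widetilde\bS(\nabla\bu)=\diver\bS(\bD\bu)$. For such systems
$W^{2,2}$-regularity is classical (cf.~\cite[Chapter~II]{Gia}). Indeed, after a
$C^{1,1}$ flattening of the boundary, difference quotients give the tangential
derivatives of $\nabla\bu$ in $L^2$. The system then shows that the normal
column of the flux is in $W^{1,2}$. By strong monotonicity, the normal
derivative of $\bu$ is a Lipschitz function of this column and of the tangential
gradient, with Lipschitz dependence on $x$. So it is in $W^{1,2}$ as well. We
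use this regularity only qualitatively.

Testing with $\bu$ gives
$\|\bF(\bD\bu)\|_2^2=\int_\Omega\varphi_0(|\bD\bu|)\,dx
\lesssim\|\bff\|_2\|\bD\bu\|_2$, which implies the second bound. If
$\bu\ne\mathbf0$, define $e>0$ by $\varphi_0(e)=\fint_\Omega\varphi_0(|\bD\bu|)$.
By \eqref{eq:split} we have $\|\bD\bu\|_2\lesssim e$, and so
$\psi_0(e)\lesssim\|\bff\|_2$. The first bound now follows from
$\psi_0(t)\le\psi_0(e)+\varphi_0(t)/e$.
\end{proof}

Let $\bu$ be a local solution, let $\omega$ be $a$ or $a\hat a$, and let
$\kappa$ be the index of $\omega$. We evaluate $a,\omega,\theta,\kappa$ at
$|\bD\bu|$ when no argument is shown. Put $\bT:=\omega\,\bD\bu$,
$H:=\nabla\bD\bu$ and $E:=\bD\bu/|\bD\bu|$. By the chain rule, almost everywhere
\begin{equation}\label{eq:chain}
\nabla\bT=\omega H^\kappa,\qquad a\diver H^\theta=-\bff,\qquad
|\nabla\bG_m(\bD\bu)|^2\sim a^m|H|^2 .
\end{equation}
Here $H=0$ a.e.\ on $\{\bD\bu=\mathbf0\}$. Also, $g=\nabla|\bD\bu|$ vanishes
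a.e.\ where $|\bD\bu|$ takes values in a given null set. At such points we put
$\theta=\kappa=0$, so the exceptional values of $t$ in \eqref{eq:kappa} play no
role.

\subsection{Description of the boundary and integration by parts}
Let $\rho:=\dist(\cdot,\partial\Omega)$. Since $\partial\Omega\in C^{1,1}$, the
field $\bn:=\nabla\rho$ is a Lipschitz unit vector field near $\partial\Omega$
that extends the inner normal. For $x_0\in\partial\Omega$ we write
$B_r=B_r(x_0)$ and $\Omega_r=\Omega_r(x_0)=\Omega\cap B_r$. Fix $r_0\in(0,1]$ so
small that the following holds, uniformly in $x_0$ and $r\le r_0$:
\begin{itemize}
\item[(b1)] on $\Omega_{r_0}$ there is a Lipschitz orthonormal frame
$\be_1,\dots,\be_d$ with $\be_d=\bn$;
\item[(b2)] $|B_r\setminus\Omega|\ge|B_r|/4$ and
$|\Omega_r\cap\{\rho>r/2\}|\ge c\,r^d$;
\item[(b3)] $\Omega_r$ is a bi-Lipschitz image of a half-ball of radius $r$, with
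the flat part mapped onto $\partial\Omega\cap B_r$.
\end{itemize}
Near the boundary, the forms $\cN_1,\dots,\cN_4$ are evaluated on the components
of $\nabla\bT$ and $\nabla^2\bu$ in the frame (b1). The next lemma shows that
they produce only terms of lower order.

\begin{lemma}\label{lem:null}
Let $\bu$ be a local solution in $B_r$, $r\le r_0$. Let
$0\le\eta\in C_0^\infty(B_r)$, $\bb\in\R^d$, and
$R:=(|\nabla\eta|+\eta)\,|\nabla\bu-\bb\otimes\bn|+\eta|\bb|$. Then for
$n=1,\dots,4$
\[
\Big|\int_{\Omega_r}\eta^2\cN_n(\nabla\bT,H)\,dx\Big|
\lesssim\int_{\Omega_r}\omega\,R\,(\eta|H|+R)\,dx .
\]
\end{lemma}
\begin{proof}
Each form is a linear combination of expressions
\[
T_{i_1i_2,j}\,u_{i,lk}-T_{i_1i_2,k}\,u_{i,lj}
\]
with fixed indices. In $\cN_1$ and $\cN_3$ we have $l<d$. In $\cN_4$ we have
$j,k<d$. In $\cN_2$ we have $i_1,i_2<d$. For one such expression put
\[
A:=\be_{i_1}\cdot\bT\be_{i_2},\quad
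Y:=\eta^2\,\be_i\cdot(\nabla\bu-\bb\otimes\bn)\be_l,\quad
\bM:=Y(\be_j\otimes\be_k-\be_k\otimes\be_j).
\]
We claim that
\begin{equation}\label{eq:jac}
\int_{\Omega_r}\nabla A\cdot\diver\bM\,dx=0 .
\end{equation}
On $\partial\Omega\cap B_r$ we have $(\nabla\bu)\be_\alpha=\mathbf0$. Hence
$\bM\bn=\mathbf0$ there if $l<d$ or if $j,k<d$. In these cases we approximate
$A$ in $W^{1,2}$ by smooth functions, integrate by parts, and use that $\bM$ is
skew-symmetric. If $i_1,i_2<d$, then $A=0$ on $\partial\Omega\cap B_r$, because
$\bT$ is a multiple of $\bD\bu$. In this case we approximate $\bM$ by smooth
skew-symmetric fields and use $\diver\diver\bM=0$. This proves \eqref{eq:jac}.

Since the frame is Lipschitz, we have
\begin{gather*}
\be_j\cdot\nabla A=T_{i_1i_2,j}+O(|\bT|),\qquad
\be_k\cdot\nabla A=T_{i_1i_2,k}+O(|\bT|),\\
\diver\bM=\eta^2(u_{i,lk}\,\be_j-u_{i,lj}\,\be_k)+O(\eta R).
\end{gather*}
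Insert this into \eqref{eq:jac}, and use $|\nabla\bT|\lesssim\omega|H|$,
$|\nabla^2\bu|\le3|H|$ and $\eta|\bT|\le\omega R$.
\end{proof}

We also need a Poincar\'e inequality adapted to the boundary condition.

\begin{lemma}\label{lem:poin}
Let $r\le r_0$, let $\bu\in W^{2,2}(\Omega_r)$ vanish on
$\partial\Omega\cap B_r$, and let $\bG:=\bG_m(\bD\bu)$. There is $\bb\in\R^d$
such that
\[
r^{-1}\av{\bG-\bG_m(\bb\odot\bn)}{2,\Omega_r}
+\sup_{\Omega_r}|\bG_m(\bb\odot\bn)|
\lesssim\av{|\nabla\bG|+|\bG|}{6/5,\Omega_r}.
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $K$. Put $\bz:=2\bG\bn-(\bn\cdot\bG\bn)\bn$ and
$\bz_0:=(\bz)_{\Omega_r}$, so that $|\bz_0|\lesssim K$. The matrix
$\bG-\bz\odot\bn$ is the purely tangential block of $\bG$, and so it vanishes on
$\partial\Omega\cap B_r$. We apply the Sobolev--Poincar\'e inequalities to
$\bG-\bz\odot\bn$ and to $\bz-\bz_0$. Since $d\le3$, this gives
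$\av{\bG-\bz_0\odot\bn}{2,\Omega_r}\lesssim rK$. Choose $\bb$ parallel to $\bz_0$
with $\bG_m(\bb\odot\bn(x_0))=\bz_0\odot\bn(x_0)$. Since
$|\bn-\bn(x_0)|\lesssim r$, it follows from \eqref{eq:equiv} that
$|\bG_m(\bb\odot\bn)-\bz_0\odot\bn|\lesssim r|\bz_0|$.
\end{proof}

\subsection{Local estimates for the second order derivatives}
\begin{proposition}\label{prop:cacc}
Let $\bu$ be a local solution in a ball $B_r$, and let $m\in\{1,2\}$.
\begin{itemize}
\item[(i)] If $B_r\subset\Omega$, then for every symmetric matrix $\bQ$
\[
\int_{B_{r/2}}|\nabla\bG_m(\bD\bu)|^2\,dx\lesssim
\int_{B_r}a^{m-2}|\bff|^2+\frac{|\bG_m(\bD\bu)-\bG_m(\bQ)|^2}{r^2}\,dx .
\]
\item[(ii)] Let $B_r$ be centered on $\partial\Omega$, with $r\le r_0$. If $m=2$,
assume that $d=3$ and $0\le\theta\le6$. Then for every $\bb\in\R^d$
\begin{multline*}
\int_{\Omega_{r/2}}|\nabla\bG_m(\bD\bu)|^2\,dx\\
\lesssim\int_{\Omega_r}a^{m-2}|\bff|^2
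+\frac{|\bG_m(\bD\bu)-\bG_m(\bb\odot\bn)|^2}{r^2}+|\bG_m(\bb\odot\bn)|^2\,dx .
\end{multline*}
\end{itemize}
\end{proposition}
\begin{proof}
Let $\eta\in C_0^\infty(B_r)$ satisfy $0\le\eta\le1$, $\eta=1$ on $B_{r/2}$ and
$|\nabla\eta|\le C/r$.

We begin with (ii). If $m=1$, take $\omega=a$ and the form $\cN$ from
Proposition~\ref{prop:point}(ii). If $m=2$, take $\omega=a\hat a=a^2$ and the
form $\cN$ from Proposition~\ref{prop:point}(iii). By \eqref{eq:point} and
\eqref{eq:chain},
\begin{equation}\label{eq:pw}
c\,\omega|H|^2\le\cN(\nabla\bT,H)+C\,\omega\,a^{-2}|\bff|^2 .
\end{equation}
Multiply by $\eta^2$ and integrate. Lemma~\ref{lem:null} and Young's inequality
give
\[
\int_{\Omega_r}\eta^2a^m|H|^2\,dx\lesssim\int_{\Omega_r}a^{m-2}|\bff|^2
+r^{-2}a^m|\nabla\bw|^2+a^m|\bb|^2\,dx,
\]
where $\bw:=\bu-\rho\,\bb$. Since $|\bD\bu|\le|\bb|+|\nabla\bw|$, we get from
\eqref{eq:a} that $a^m|\nabla\bw|^2\lesssim\Phi_{m,|\bb|}(|\nabla\bw|)$. Extend
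$\bw$ by zero to $B_r$. Then (b2), Lemma~\ref{lem:korn}, \eqref{eq:equiv} and
$|\bb\odot\bn|\sim|\bb|$ yield
\[
\int_{\Omega_r}a^m|\nabla\bw|^2\,dx
\lesssim\int_{\Omega_r}\Phi_{m,|\bb|}(|\bD\bw|)\,dx
\sim\int_{\Omega_r}|\bG_m(\bD\bu)-\bG_m(\bb\odot\bn)|^2\,dx .
\]
Moreover, $a^m|\bb|^2\lesssim|\bG_m(\bD\bu)|^2+|\bG_m(\bb\odot\bn)|^2$. As
$r\le1$, this proves (ii).

For (i) take $\omega=a\hat a^{m-1}\sim a^m$. By \eqref{eq:kappa} and
Proposition~\ref{prop:point}(i), inequality \eqref{eq:pw} holds with
$\cN=\cN_0$. Let $\bW$ be given by Lemma~\ref{lem:korn} for $\bu-\bQ x$ and
$\Phi_{m,|\bQ|}$. We use \eqref{eq:jac} on $B_r$ with the Cartesian frame and
with $\bQ+\bW$ in place of $\bb\otimes\bn$. It now holds for all indices,
because $\bM$ has compact support. Thus
\[
\Big|\int_{B_r}\eta^2\cN_0(\nabla\bT,H)\,dx\Big|\lesssim
\int_{B_r}\omega\,\eta|H|\,|\nabla\eta|\,|\nabla\bu-\bQ-\bW|\,dx .
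\]
Since $\omega|\nabla\bu-\bQ-\bW|^2\lesssim\Phi_{m,|\bQ|}(|\nabla\bu-\bQ-\bW|)$,
we conclude as before.
\end{proof}

\subsection{Uniform estimates up to the boundary}\label{sec:unif}
In this subsection $\bu$ is the solution of \eqref{eq:st}, and
$\bs:=\bS(\bD\bu)\in W^{1,2}(\Omega)$.

\begin{proposition}\label{prop:g1}
We have $(\inf a)\,\|\bF(\bD\bu)\|_{1,2}^2\lesssim\|\bff\|_2^2$. If $d=3$ and
$0\le\theta\le6$, then also $\|\bs\|_{1,2}\lesssim\|\bff\|_2$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:cacc}, with $\bQ=\mathbf0$ and $\bb=\mathbf0$, on a
finite covering of $\overline\Omega$. This gives
\[
\|\nabla\bG_m(\bD\bu)\|_2^2\lesssim
\int_\Omega a^{m-2}|\bff|^2\,dx+\|\bG_m(\bD\bu)\|_2^2 .
\]
Both claims follow from Lemma~\ref{lem:app}. For $m=2$ we also use
$\|\bs\|_2\le\epsilon\|\nabla\bs\|_2+C_\epsilon\|\bs\|_1$.
\end{proof}

We turn to the estimate that needs no restriction on $p$ or $\theta$. Put
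\[
q_0:=2\quad\text{if }d=2,\qquad q_0:=\frac{3p}{2p-1}\quad\text{if }d=3 .
\]
In both cases $3/2<q_0\le2$.

\begin{lemma}\label{lem:comp}
There is $q_1=q_1(p,\gamma,\Omega)>q_0$ with the following property. Let
$x_0\in\partial\Omega$, $r\le r_0$ and
$K:=\av{|\nabla\bs|+|\bs|}{6/5,\Omega_r}$. Then there is
$\bSi\in L^1(\Omega_r)\cap W^{1,q_1}(\Omega_{r/4})$ such that
\[
\av{\nabla\bSi}{q_1,\Omega_{r/4}}\lesssim K,\qquad
\av{\bs-\bSi}{1,\Omega_r}\lesssim r\,K^{1/2}\av{\bff}{6/5,\Omega_r}^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume $K>0$. Let $\bv\in\bu+W^{1,2}_0(\Omega_r)$ solve
$\diver\bS(\bD\bv)=\mathbf0$, and put $\bSi:=\bS(\bD\bv)$. Then $\bv$ is a local
solution in $B_r$ with zero force.

\emph{Step 1: higher integrability.} Let
$\Gamma:=|\nabla\bF(\bD\bv)|+|\bF(\bD\bv)|$, extended by zero outside $\Omega$.
We claim that
\[
\av{\Gamma}{2,B}\lesssim\av{\Gamma}{6/5,8B}
\qquad\text{for all balls $B$ with }8B\subset B_{r/2}.
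\]
If $2B\subset\Omega$, this follows from Proposition~\ref{prop:cacc}(i) with
$m=1$ and the Sobolev--Poincar\'e inequality. Suppose that $B$ has radius
$\varrho$ and that $2B$ contains a point $x_1\in\partial\Omega$. Then
$B\subset B_{3\varrho}(x_1)$ and $B_{6\varrho}(x_1)\subset8B$, and we apply
Proposition~\ref{prop:cacc}(ii) and Lemma~\ref{lem:poin} with $m=1$ on
$B_{6\varrho}(x_1)$. In the remaining case $\Gamma=0$ on $B$. Gehring's lemma
\cite[Chapter~V]{Gia} now provides $\epsilon_0=\epsilon_0(p,\gamma,\Omega)>0$
such that
\begin{equation}\label{eq:geh}
\av{\Gamma}{2+\epsilon_0,\Omega_{r/4}}\lesssim\av{\Gamma}{2,\Omega_{r/2}}.
\end{equation}

\emph{Step 2: the size of $\bD\bu$ and $\bD\bv$.} Let $\bb$ be given by
Lemma~\ref{lem:poin} for $\bu$ and $m=2$. Put $\lambda:=|\bb|$ and
$\bQ:=\bb\odot\bn(x_0)$. Define $e>0$ and $M:=\lambda+e$ by
\[
\psi_\lambda(e)=a(M)\,e=rK .
\]
By Lemma~\ref{lem:poin},
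$\psi_\lambda(r\lambda)\lesssim r\,a(\lambda)\lambda\lesssim rK$. Hence
$r\lambda\lesssim e$, and so
\begin{equation}\label{eq:rM}
rM\lesssim e\le M,\qquad|\bb\odot\bn-\bQ|\lesssim e\quad\text{in }\Omega_r .
\end{equation}
Lemma~\ref{lem:poin} and \eqref{eq:equiv} therefore give
$\fint_{\Omega_r}\psi_\lambda(|\bD\bu-\bQ|)^2\lesssim\psi_\lambda(e)^2$. By
\eqref{eq:split} this implies
$\fint_{\Omega_r}\varphi_\lambda(|\bD\bu-\bQ|)\lesssim a(M)e^2$.

Testing the system for $\bv$ with $\bv-\bu$, we get
\[
\int_{\Omega_r}(\bSi-\bS(\bQ))\cdot(\bD\bv-\bQ)\,dx
=\int_{\Omega_r}(\bSi-\bS(\bQ))\cdot(\bD\bu-\bQ)\,dx .
\]
We use \eqref{eq:equiv} and
$\psi_\lambda(t)s\le\epsilon\varphi_\lambda(t)+C_\epsilon\varphi_\lambda(s)$ to
arrive at
\begin{equation}\label{eq:exc}
\fint_{\Omega_r}\varphi_\lambda(|\bD\bu-\bQ|)+\varphi_\lambda(|\bD\bv-\bQ|)\,dx
\lesssim a(M)\,e^2 .
\end{equation}
In particular, by \eqref{eq:equiv},
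\begin{equation}\label{eq:size}
\av{\bF(\bD\bu)}{2,\Omega_r}^2+\av{\bF(\bD\bv)}{2,\Omega_r}^2
\lesssim a(M)M^2=\varphi_0(M).
\end{equation}

\emph{Step 3: the gradient of $\bSi$.} Apply Proposition~\ref{prop:cacc}(ii)
with $m=1$ to $\bv$. Together with \eqref{eq:geh}--\eqref{eq:size} it yields
\[
\av{\Gamma}{2+\epsilon_0,\Omega_{r/4}}\lesssim\av{\Gamma}{2,\Omega_{r/2}}
\lesssim a(M)^{1/2}\,e/r .
\]
By Sobolev's inequality and \eqref{eq:size},
$\av{\bF(\bD\bv)}{\ell,\Omega_{r/2}}\le C_\ell\,\varphi_0(M)^{1/2}$. Here
$\ell=6$ if $d=3$, and $\ell<\infty$ is arbitrary if $d=2$. Define $q_1$ by
\[
\frac1{q_1}=\frac1{2+\epsilon_0}+\frac{p-2}{p\,\ell}.
\]
If $d=3$, then $1/q_1<\frac12+\frac{p-2}{6p}=1/q_0$. If $d=2$, we fix $\ell$ so
large that $q_1>2$. From \eqref{eq:chain} and \eqref{eq:aF} we get
\[
|\nabla\bSi|\lesssim a(|\bD\bv|)^{1/2}\,\Gamma\lesssim
a(M)^{1/2}\Big(1+\frac{|\bF(\bD\bv)|}{\varphi_0(M)^{1/2}}\Big)^{1-2/p}\Gamma .
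\]
H\"older's inequality now gives
$\av{\nabla\bSi}{q_1,\Omega_{r/4}}\lesssim a(M)e/r=K$.

\emph{Step 4: the distance from $\bs$ to $\bSi$.} By \eqref{eq:split} and
\eqref{eq:exc}, $\av{\bD\bu-\bD\bv}{2,\Omega_r}\lesssim e$. The inequalities of
Korn and Sobolev in $W^{1,2}_0(\Omega_r)$ give
$\av{\bu-\bv}{6,\Omega_r}\lesssim re$. Consequently
\[
\fint_{\Omega_r}(\bs-\bSi)\cdot(\bD\bu-\bD\bv)\,dx
=\fint_{\Omega_r}\bff\cdot(\bu-\bv)\,dx\lesssim r\,e\,\av{\bff}{6/5,\Omega_r}.
\]
By \eqref{eq:equiv},
\[
|\bs-\bSi|^2\lesssim\big(a(|\bD\bu|)+a(|\bD\bv|)\big)\,
(\bs-\bSi)\cdot(\bD\bu-\bD\bv).
\]
The mean of the first factor is at most $Ca(M)$, by \eqref{eq:aF} and
\eqref{eq:size}. So the Cauchy--Schwarz inequality shows that
\[
\av{\bs-\bSi}{1,\Omega_r}^2\lesssim a(M)\,r\,e\,\av{\bff}{6/5,\Omega_r}
=r^2K\av{\bff}{6/5,\Omega_r}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:g2}
We have $\|\bs\|_{1,q_0}\lesssim\|\bff\|_2$.
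\end{proposition}
\begin{proof}
In this proof we write $q=q_0$. For $x\in\Omega$ let $B^x$ be the ball with
center $x$ and radius $\rho(x)/2$, and put
\[
\Theta(x):=\rho(x)^{-1}\av{\bs-(\bs)_{B^x}}{1,B^x}.
\]
Since $\rho\sim\rho(x)$ on $B^x$, Fubini's theorem gives for every $g\ge0$
\begin{equation}\label{eq:fub}
\int_\Omega(g)_{B^x}\,dx\sim\int_\Omega(g)_{\frac12B^x}\,dx\sim\int_\Omega g\,dx .
\end{equation}

\emph{Step 1: reduction to $\Theta$.} We use Proposition~\ref{prop:cacc}(i) with
$m=2$ and $\bS(\bQ)=(\bs)_{B^x}$. The embedding of $W^{1,q}$ into $L^2$ on a ball
is compact, so for every $\epsilon>0$ we obtain
\[
\av{\nabla\bs}{q,\frac12B^x}\le C\av{\bff}{2,B^x}
+\epsilon\av{\nabla\bs}{q,B^x}+C_\epsilon\Theta(x).
\]
Take the norm in $L^q(\Omega)$, use \eqref{eq:fub} and $q\le2$, and choose
$\epsilon$ small. Together with Poincar\'e's inequality and Lemma~\ref{lem:app},
this gives
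\begin{equation}\label{eq:red}
\|\bs\|_{1,q}\lesssim\|\bff\|_2+\|\Theta\|_q .
\end{equation}

\emph{Step 2: one boundary layer.} Put $L_r:=\{x\in\Omega:r/2<\rho(x)\le r\}$ and
$\vartheta:=1-q/q_1>0$. Let $\tau\in(0,\frac18)$ and $r\le r_0$. Choose a maximal
$r/16$-separated set $\{x_i\}\subset\partial\Omega$. The balls $B_r(x_i)$ have
bounded overlap. The sets
\[
L^i:=\{x\in L_{\tau r}:B^x\subset\Omega_{r/4}(x_i)\}
\]
cover $L_{\tau r}$, and $|L^i|\lesssim\tau r^d$. Let $K_i$ and $\bSi_i$ be given
by Lemma~\ref{lem:comp} on $\Omega_r(x_i)$, and put
$f_i:=\av{\bff}{6/5,\Omega_r(x_i)}$. For $x\in L^i$, Poincar\'e's inequality for
$\bSi_i$ on $B^x$ gives
\[
\Theta(x)\le C\av{\nabla\bSi_i}{q_1,B^x}+C_\tau(K_if_i)^{1/2}.
\]
By H\"older's inequality and \eqref{eq:fub},
\[
\int_{L^i}\av{\nabla\bSi_i}{q_1,B^x}^q\,dx\lesssim
|L^i|^{\vartheta}\Big(\int_{\Omega_{r/4}(x_i)}|\nabla\bSi_i|^{q_1}dx\Big)^{q/q_1}
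\lesssim\tau^\vartheta r^dK_i^q .
\]
With Young's inequality we conclude that
\[
\int_{L^i}\Theta^q\,dx\le C\tau^\vartheta r^dK_i^q+C_\tau r^df_i^q,
\]
where $C$ does not depend on $\tau$.

Let $\mathcal Mg(x):=\sup_{B\ni x}\av{g\chi_\Omega}{6/5,B}$, the supremum being
taken over balls. On $B_r(x_i)$ we have
$K_i\lesssim\mathcal M(|\nabla\bs|+|\bs|)$ and $f_i\lesssim\mathcal M\bff$. By
(b2), $|L_r\cap B_r(x_i)|\ge c\,r^d$. Summing over $i$, we find
\[
\int_{L_{\tau r}}\Theta^q\,dx\le
C\tau^\vartheta\int_{L_r}\mathcal M(|\nabla\bs|+|\bs|)^q\,dx
+C_\tau\int_{L_r}(\mathcal M\bff)^q\,dx .
\]

\emph{Step 3: summation over the scales.} We sum the last estimate over
$r=2^{-j}r_0$, $j\ge0$. The layers $L_r$ are disjoint, and the layers
$L_{\tau r}$ cover $\{\rho\le\tau r_0\}$. On the rest of $\Omega$ we have
$\Theta\le C_\tau\|\bs\|_1\le C_\tau\|\bff\|_2$. Since $q>6/5$, the operator
$\mathcal M$ is bounded on $L^q$. Hence
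\[
\|\Theta\|_q^q\le C\tau^\vartheta\|\bs\|_{1,q}^q+C_\tau\|\bff\|_2^q .
\]
We insert this into \eqref{eq:red} and fix $\tau$ small. As $\|\bs\|_{1,q}$ is
finite, it can be absorbed.
\end{proof}

\subsection{Passage to the limit}
From now on $a$, $\bS$ and $\bF$ denote the original quantities, and $a_k$,
$\bS_k$ and $\bF_k$ the truncated ones. We first obtain the steady counterpart of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:steady}
Let $\Omega$, $\bS$ and $q$ be as in Theorem~\ref{thm:main}, and let
$\bff\in L^2(\Omega)$. Then the unique weak solution $\bu\in W^{1,p}_0(\Omega)$
of $-\diver\bS(\bD\bu)=\bff$ satisfies
\[
\|\bS(\bD\bu)\|_{1,q}\le C\|\bff\|_2 .
\]
If $\delta>0$, then also
$\delta^{p-2}\|\bF(\bD\bu)\|_{1,2}^2\le C\|\bff\|_2^2$. The constant $C$ depends
only on $p$, $\gamma$ and $\Omega$.
\end{theorem}
\begin{proof}
Let $\bu_k$ solve \eqref{eq:st} for $\bS_k$, and put $\bs_k:=\bS_k(\bD\bu_k)$. By
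Propositions~\ref{prop:g1} and~\ref{prop:g2}, $\|\bs_k\|_{1,q}\le C\|\bff\|_2$.
Along a subsequence, $\bs_k$ converges to some $\bs$ weakly in
$W^{1,q}(\Omega)$, strongly in $L^2(\Omega)$, and almost everywhere. The limit
satisfies $-\diver\bs=\bff$ and $\|\bs\|_{1,q}\le C\|\bff\|_2$.

By \eqref{eq:a}, $|\bD\bu_k|\le1+\Lambda|\bs_k|/a(1)$. So we may also assume that
$\bu_k$ converges weakly in $W^{1,2}_0(\Omega)$ to some $\bu$. The increasing
functions $t\,a_k(t)$ converge point-wise to the homeomorphism $U'$ of
$[0,\infty)$. Hence $\bS_k^{-1}\to\bS^{-1}$ locally uniformly, and
$\bD\bu_k\to\bS^{-1}(\bs)$ almost everywhere. It follows that
$\bs=\bS(\bD\bu)$.

Since $|\bD\bu|^{p-1}\lesssim|\bs|\in L^2(\Omega)$ and $2(p-1)\ge p$, Korn's
inequality gives $\bu\in W^{1,p}_0(\Omega)$. Thus $\bu$ is a weak solution, and
it is unique by strict monotonicity.

If $\delta>0$, then $\inf a_k\ge c\,\delta^{p-2}$, and
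$\bF_k(\bD\bu_k)\to\bF(\bD\bu)$ almost everywhere. The second estimate follows
from Proposition~\ref{prop:g1} by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $J$ by $+\infty$ from $W^{1,p}_0(\Omega)$ to $L^2(\Omega)$. The extension
is proper and convex, and by Korn's inequality it is lower semicontinuous.
Moreover, $\mathbf g\in\partial J(\bw)$ if and only if
$\bw\in W^{1,p}_0(\Omega)$ and
$-\diver\bS(\bD\bw)=\mathbf g\in L^2(\Omega)$.

We use Brezis' theorem on gradient flows
\cite[Th\'eor\`eme~3.6 and Lemme~3.3]{Bre}. Since $J(\bu_0)<\infty$ and
$\bff\in L^2(I;L^2(\Omega))$, it provides $\bu\in W^{1,2}(I;L^2(\Omega))$ with
$\bu(0)=\bu_0$ and $\mathbf g:=\bff-\partial_t\bu\in\partial J(\bu)$ a.e.\ in
$I$. Furthermore, $J(\bu)$ is absolutely continuous on $\overline I$, with
derivative $\int_\Omega\mathbf g\cdot\partial_t\bu\,dx$. Expanding
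$\|\partial_t\bu+\mathbf g\|_2^2$, we obtain for all $t\in\overline I$
\[
2J(\bu(t))+\int_0^t\|\partial_t\bu\|_2^2+\|\mathbf g\|_2^2\,ds
=2J(\bu_0)+\int_0^t\|\bff\|_2^2\,ds .
\]
In particular, $\bu$ is a weak solution of \eqref{eq:par}. Weak solutions are
unique because $\bS$ is monotone. For almost every $t$ we apply
Theorem~\ref{thm:steady} to $\bu(t)$, with the force $\mathbf g(t)$. Integration
in time gives \eqref{eq:main} and the bound for $\bF(\bD\bu)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCDM} A.~Kh. Balci, A.~Cianchi, L.~Diening and V.~Maz'ya,
\emph{A pointwise differential inequality and second-order regularity for
nonlinear elliptic systems}, Math. Ann. 383 (2022); arXiv:2102.09423.

\bibitem{BCDP} L.~Behn, A.~Cianchi, L.~Diening and F.~Peng, paper on the local
Sobolev regularity of the stress in the symmetric $p$-Laplace system; quoted
after \cite{ISSV}, where it is reference~6.

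\bibitem{BD} L.~Behn and L.~Diening, \emph{Global regularity for nonlinear
systems with symmetric gradients}, Calc. Var. Partial Differential Equations 63
(2024); arXiv:2310.17310.

\bibitem{BR20} L.~C. Berselli and M.~R\r u\v zi\v cka, \emph{Global regularity
for systems with $p$-structure depending on the symmetric gradient}, Adv.
Nonlinear Anal. 9 (2020); arXiv:1712.02649.

\bibitem{BR22} L.~C. Berselli and M.~R\r u\v zi\v cka, \emph{Natural
second-order regularity for parabolic systems with operators having
$(p,\delta)$-structure and depending only on the symmetric gradient}, Calc. Var.
Partial Differential Equations 61 (2022).

\bibitem{BS} L.~Brasco and F.~Santambrogio, \emph{A sharp estimate \`a la
Calder\'on--Zygmund for the $p$-Laplacian}, Commun. Contemp. Math. 20 (2018).

\bibitem{Bre} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, 1973.

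\bibitem{CM19} A.~Cianchi and V.~Maz'ya, \emph{Optimal second-order regularity
for the $p$-Laplace system}, J. Math. Pures Appl. 132 (2019); arXiv:1810.08144.

\bibitem{CM20} A.~Cianchi and V.~Maz'ya, \emph{Second-order regularity for
parabolic $p$-Laplace problems}, J. Geom. Anal. 30 (2020); arXiv:1810.08153.

\bibitem{DE} L.~Diening and F.~Ettwein, \emph{Fractional estimates for
non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008).

\bibitem{DKS} L.~Diening, P.~Kaplick\'y and S.~Schwarzacher, \emph{Campanato
estimates for the generalized Stokes system}, Ann. Mat. Pura Appl. 193 (2014).

\bibitem{DRS} L.~Diening, M.~R\r u\v zi\v cka and K.~Schumacher, \emph{A
decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. 35 (2010).

\bibitem{Gia} M.~Giaquinta, \emph{Multiple integrals in the calculus of
variations and nonlinear elliptic systems}, Princeton University Press, 1983.

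\bibitem{ISSV} F.~Iandoli, B.~Sciunzi, G.~Spadaro and D.~Vuono, \emph{Sobolev
regularity and Calder\'on--Zygmund estimates for the symmetric $p$-Laplace
system}, arXiv:2612.30326.

\bibitem{SS} G.~A. Seregin and T.~N. Shilkin, \emph{Regularity for minimizers of
some variational problems in plasticity theory}, J. Math. Sci. 99 (2000).
\end{thebibliography}
\end{document}
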